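\documentclass[oneside,english]{amsart}
\usepackage{amssymb,amsmath,mathtools}
\usepackage{hyperref}
\usepackage{geometry}
\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{proposition}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{remark}[subsection]{Remark}

\title{Universality of maximal compact subalgebras of simply-laced Kac-Moody algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ be an indecomposable, simply-laced generalized Cartan matrix of indefinite type, for instance $E_{10}$. We show that the maximal compact subalgebra $\mf{k}(A)$ of the split-real Kac-Moody algebra $\mf{g}(A)$ maps onto $\mf{sl}_N(R)$ for every finitely generated associative algebra $R$, where $N$ depends only on $A$ and on the number of generators. As a consequence, every Lie algebra of countable dimension embeds into a simple quotient of $\mf{k}(A)$. Moreover, the irreducible finite-dimensional representations of $\mf{k}(A)$, spinorial or not, come in families with arbitrarily many parameters. The homomorphisms are explicit deformations of a module built from the spin representations $\mathcal{S}_{\frac12}$, $\mathcal{S}_{\frac32}$ and $\mathcal{S}_{\frac52}$.
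\end{abstract}

\maketitle

\section{Introduction}

The fixed points of the Chevalley involution of a split-real Kac-Moody algebra $\mf{g}(A)$ form its \emph{maximal compact subalgebra} $\mf{k}(A)$. If the generalized Cartan matrix (GCM) $A$ is indecomposable and of indefinite type, then the derived algebra of $\mf{g}(A)$ is simple modulo its center. The subalgebra $\mf{k}(A)$ behaves differently, as it has nontrivial finite-dimensional representations. This raises two basic questions: what are the quotients of $\mf{k}(A)$, and what are its irreducible representations?

A presentation of $\mf{k}(A)$ goes back to \cite{Berman}. The representations $\mathcal{S}_{\frac12}$ and $\mathcal{S}_{\frac32}$ of $\mf{k}(E_{10})$ were found in supergravity (\cite{dBHP,DKN}), and the first of them was extended to all symmetrizable types in \cite{HKL}. Two more, $\mathcal{S}_{\frac52}$ and $\mathcal{S}_{\frac72}$, appeared in \cite{KN}; see \cite{KNV} for a discussion of the resulting quotients. Lautenbacher and K\"ohl \cite{LK} describe these four elementary representations in terms of the Weyl group for simply-laced $A$, and they study their irreducibility, kernels and lifts to the group level. In affine type one has evaluation maps and much more is known (cp. \cite{KKLN,NSS}). For $E_{10}$, the finite-dimensional representations that we know from the literature all arise from the four elementary ones by tensor operations.

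In this article we show that in indefinite type both the quotients and the irreducible representations are as diverse as those of a free algebra. Associative algebras are unital throughout, and we set $\mf{sl}_N(R)\coloneqq[M_N(R),M_N(R)]$.

\begin{theorem}\label{thm:main}
Let $A$ be an indecomposable, simply-laced GCM of indefinite type. There exists an integer $N_0$ such that for every $d\geq1$ there is a surjective homomorphism of Lie algebras
\[
\mf{k}(A)\longrightarrow\mf{sl}_N\big(\R\langle x_1,\dots,x_d\rangle\big),\qquad N=(d+2)N_0.
\]
The images of the Berman generators are annihilated by the polynomial $X(X^2+1)(X^2+4)$. For $A=E_{10}$ one can take $N_0=66032$.
\end{theorem}

It follows that $\mf{k}(A)$ is \emph{SQ-universal}: every Lie algebra of countable dimension embeds into a quotient of $\mf{k}(A)$. The quotient can even be chosen simple, and this property characterizes the indefinite types (cor. \ref{cor:SQ}). In particular, $\mf{k}(A)$ has maximal ideals of infinite codimension, so its ideals are not all determined by finite-dimensional representations. Furthermore, a classification of the irreducible finite-dimensional representations of $\mf{k}(A)$ would contain that of all irreducible pairs of matrices, and the same holds for the spinorial ones (cor. \ref{cor:reps}). No countable list of elementary representations can therefore generate all others. For the series $E_n$, the eigenvalues in thm. \ref{thm:main} are the smallest possible (prop. \ref{prop:sharp}).

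The closest results that we know of concern groups. Irreducible Coxeter groups that are neither finite nor affine virtually map onto a non-abelian free group (\cite{MV}). The corresponding maximal compact subgroups $K(A)$ are acylindrically hyperbolic (\cite{CH}), hence SQ-universal as abstract groups (\cite{DGO}). Neither result provides quotients of the Lie algebra.

In section \ref{sec:bending} we assemble a module $V$ from $\mathcal{S}_{\frac12}$, $\mathcal{S}_{\frac32}$ and $\mathcal{S}_{\frac52}$ and deform it by conjugating each Berman generator with its own operator. The deformation is trivial on the subalgebra generated by any two Berman generators. It therefore respects the defining relations, and its parameters need not commute. This is modelled on the bending of hyperbolic manifolds (cp. \cite{JM}). In section \ref{sec:irred} we use the Weyl group to show that the deformed generators generate a full matrix algebra (prop. \ref{prop:assoc}). In section \ref{sec:image} we pass from the associative algebra to the Lie algebra by means of an Onsager subalgebra and a Peirce decomposition, in the spirit of \cite{Herstein,BM}. The consequences are derived in section \ref{sec:consequences}.

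\section{Preliminaries}

Until the end of section \ref{sec:image}, $A=(a_{ij})_{i,j\in I}$ is an indecomposable, simply-laced GCM of indefinite type, of size $n$ and rank $l$. We follow \cite{Kac} and denote by $Q$ the root lattice with its form $(\alpha_i\vert\alpha_j)=a_{ij}$, and by $W=\langle s_i\rangle$ the Weyl group. The real roots form a single $W$-orbit. The class of $\alpha\in Q$ in $\bar Q\coloneqq Q/2Q$ is denoted by $\bar\alpha$.

\subsection{The maximal compact subalgebra and its spin representations}
By \cite{Berman} (cp. \cite{HKL}), $\mf{k}\coloneqq\mf{k}(A)$ is presented by the \emph{Berman generators} $X_i=e_i-f_i$ and the relations
\begin{equation}\label{eq:Berman}
[X_i,[X_i,X_j]]=-X_j\ \text{ if }a_{ij}=-1,\qquad[X_i,X_j]=0\ \text{ if }a_{ij}=0.
\end{equation}
Thus $\mf{k}$ is perfect, and each $X_i$ generates $\mf{k}$ as an ideal.

Let $\mathcal{G}$ be the real algebra generated by elements $\Gamma_i$ subject to $\Gamma_i^2=-1$ and $\Gamma_i\Gamma_j=(-1)^{a_{ij}}\Gamma_j\Gamma_i$. It is graded by $\bar Q$, and the ordered monomials form a basis $\Gamma(\gamma)$, $\gamma\in\bar Q$.

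\begin{proposition}[Cp. \cite{KN} and \cite{LK}, sec. 3]\label{prop:LK}
Let $U$ be a finite-dimensional $W$-module whose restriction to $\langle s_i,s_j\rangle\cong\mf{S}_3$ does not contain the sign representation for any adjacent $i,j$. Then $X_i\mapsto(s_i-\frac12)\otimes\Gamma_i$ defines a representation of $\mf{k}$ on $U\otimes\mathcal{G}$. The hypothesis holds for the trivial module, for $\mf{h}^\ast$, for $\mathrm{Sym}^2(\mf{h}^\ast)$, and hence for their subquotients.
\end{proposition}

Let $\mf{a}$ be the quotient of $Q\otimes\R$ by the radical of the form. We use the same symbol for a root and its image in $\mf{a}$. We will apply the proposition to
\[
U_0\coloneqq\R,\qquad U_1\coloneqq\mf{a},\qquad U_2\coloneqq\text{the trace-free part of }\mathrm{Sym}^2(\mf{a}).
\]
For a real root $\alpha$ set $u_0(\alpha)=1$ and $u_1(\alpha)=\alpha$, and let $u_2(\alpha)$ be the trace-free part of $\alpha^2$. Then $wu_k(\alpha)=u_k(w\alpha)$ for $w\in W$. We scale the induced invariant forms on the $U_k$ such that all $u_k(\alpha)$ have norm $1$. With $x=\frac12(\alpha\vert\beta)$ this means
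\begin{equation}\label{eq:zonal}
\langle u_0(\alpha),u_0(\beta)\rangle=1,\qquad\langle u_1(\alpha),u_1(\beta)\rangle=x,\qquad\langle u_2(\alpha),u_2(\beta)\rangle=\frac{lx^2-1}{l-1}.
\end{equation}

\subsection{The Weyl group}
For $J\subset I$ let $Q_J\subset Q$ and $\mf{a}_J\subset\mf{a}$ be spanned by the $\alpha_j$ with $j\in J$, and let $W_J$ be the corresponding parabolic subgroup. Fix a minimal connected subdiagram $L\subset I$ of indefinite type. It is hyperbolic and has at least four nodes. The lattice $Q_L$ has signature $(|L|-1,1)$, and $W_L$ has finite index in $O(Q_L)$ (cp. \cite[sec. 5.10]{Kac}).

As $L$ is not of finite type, it contains a subdiagram $J$ of affine type, which we also fix. We denote the affine node of $J$ by $0$ and its null root by $\delta=\alpha_0+\theta$. Here $\theta$ is the highest root of $J\setminus\{0\}$, whose Weyl group we denote by $\mathring W$.

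\begin{lemma}\label{lem:density}
\begin{enumerate}
\item[(a)] Every subgroup of finite index in $W$ acts absolutely irreducibly on $U_1$ and on $U_2$.
\item[(b)] Let $G$ be generated by $s_\theta$ and the stabilizer of $\alpha_0$ in $W_L$. Then $G$ acts absolutely irreducibly on $\mf{a}_L$ and trivially on $\mf{a}_L^\perp$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the following case of Borel's density theorem \cite{Borel}: if $\Lambda$ is an integral lattice of signature $(p,1)$ with $p\geq2$, then the Zariski closure of any subgroup of finite index in $O(\Lambda)$ contains the special orthogonal group.

(a) It suffices to show that the Lie algebra $\mf{z}\subset\mf{so}(\mf{a})=\bigwedge^2\mf{a}$ of the Zariski closure of $W$ is all of $\bigwedge^2\mf{a}$ (cp. \cite{BdlH} for general Coxeter groups). By Borel's theorem it contains $\bigwedge^2\mf{a}_L$. Suppose that it contains $\bigwedge^2\mf{a}_{L'}$ for a connected $L'\supset L$, and let $k\notin L'$ be adjacent to $j\in L'$. The space $Z=\{z\in\mf{a}_{L'}\,\vert\,\alpha_k\wedge z\in\mf{z}\}$ is invariant under $W_{L'}$, because $w\alpha_k-\alpha_k\in\mf{a}_{L'}$ for $w\in W_{L'}$. Pick $0\neq z\in\mf{a}_L$ orthogonal to $\alpha_k$. Then $\alpha_k\wedge z=(s_k-1)(\alpha_j\wedge z)$ shows $z\in Z$. Since $\mf{a}_L$ is non-degenerate, some $s_i$ with $i\in L$ moves $z$, and so $\alpha_i\in Z$. Connectedness gives $Z=\mf{a}_{L'}$, and the claim follows by induction on $L'$.

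(b) The stabilizer of $\alpha_0$ in $W_L$ induces a subgroup of finite index in $O(Q_L\cap\alpha_0^\perp)$. By Borel's theorem, its only proper nonzero submodules in $\mf{a}_L\otimes\CC$ are $\CC\alpha_0$ and the orthogonal complement of this line. Neither is preserved by $s_\theta$, as $s_\theta\alpha_0=\alpha_0+2\theta$. Finally, $G\subset W_L$ fixes $\mf{a}_L^\perp$.
\end{proof}

An \emph{inversion} of $w\in W$ is a positive real root $\beta$ with $w\beta<0$. Part (a) of the next lemma says that congruent walls do not cross, an observation familiar from \cite{Millson}.

\begin{lemma}\label{lem:inversions}
\begin{enumerate}
\item[(a)] Real roots $\alpha,\beta$ with $\bar\alpha=\bar\beta$ satisfy $(\alpha\vert\beta)\equiv2\bmod4$.
\item[(b)] If $w\in\mathring W$ or $w\alpha_0=\alpha_0$, then $w$ has no inversion $\beta$ with $\bar\beta=\bar\alpha_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
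As $Q$ is even, the norm $4-2(\alpha\vert\beta)$ of $\alpha-\beta\in2Q$ is divisible by $8$. This is (a).

The inversions of $w\in\mathring W$ do not involve $\alpha_0$. Now let $w\alpha_0=\alpha_0$ and let $\beta$ be an inversion with $\bar\beta=\bar\alpha_0$. After replacing $(w,\beta)$ by $(w^{-1},-w\beta)$ if necessary, (a) yields $(\beta\vert-\alpha_0)\leq-2$. Since $\beta\neq\alpha_0$, the dihedral group $\langle s_\beta,s_0\rangle$ produces infinitely many real roots $p\beta-q\alpha_0$ with $p>0$ and $q\geq0$. They are positive, because $\beta$ involves a simple root other than $\alpha_0$, and $w$ maps them to negative roots. But $w$ has only finitely many inversions.
\end{proof}

\section{Bending higher spin representations}\label{sec:bending}

The representation of prop. \ref{prop:LK} on $U_k\otimes\mathcal{G}$ commutes with the one in which $X_i$ acts by right multiplication with $-\frac12\Gamma_i$. Their sum is a representation $X_i\mapsto\sigma_i$, given by
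\begin{equation}\label{eq:sigma}
\sigma_i\big(u\otimes\Gamma(\gamma)\big)=\begin{cases}(s_i-1)u\otimes\Gamma_i\Gamma(\gamma)&\text{if }(\alpha_i\vert\gamma)\text{ is even,}\\ s_iu\otimes\Gamma_i\Gamma(\gamma)&\text{if }(\alpha_i\vert\gamma)\text{ is odd.}\end{cases}
\end{equation}

\begin{defn}
Set $M_k\coloneqq U_k\otimes\mathcal{G}$ for $k=1,2$, and let $M_0\subset U_0\otimes\mathcal{G}$ be the submodule spanned by the $\Gamma(\bar\alpha)$ with $\alpha$ a real root. Define
\[
V\coloneqq M_0\oplus M_1\oplus M_2=\bigoplus_{\gamma\in\bar Q}V_\gamma,\qquad N_0\coloneqq\dim V,\qquad c_i^k\coloneqq u_k(\alpha_i)\otimes\Gamma_i\in M_k.
\]
\end{defn}

The real roots of $E_{10}$ fall into $496$ classes modulo $2Q$, so in this case $N_0=496+2^{10}(10+54)=66032$.

Declaring the $\Gamma(\gamma)$ to be orthonormal equips $V$ with a non-degenerate symmetric form for which the $\sigma_i$ are skew. For $v,v'\in V$ we write $v^\ast=\langle v,\cdot\rangle$, so that $v'v^\ast\in\End(V)$. All of these data are defined over $\Q$.

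By (\ref{eq:sigma}) one has $\sigma_i^2=-1$ in odd degrees and $\sigma_i^2=2(s_i-1)\otimes1$ in even degrees. Hence $\sigma_i(\sigma_i^2+1)(\sigma_i^2+4)=0$ and
\begin{equation}\label{eq:r}
r_i\coloneqq\exp\left(\tfrac\pi2\sigma_i\right)=s_i\otimes\mathrm{Ad}(1+\Gamma_i),\qquad r_i^2\vert_{V_\gamma}=(-1)^{(\alpha_i\vert\gamma)}.
\end{equation}
Fix a reduced expression for each $w\in W$ and let $r_w$ be the corresponding product of the $r_i$. It is the tensor product of $w$ with an inner automorphism of $\mathcal{G}$ that maps $\Gamma(\gamma)$ to $\pm\Gamma(w\gamma)$.

\begin{lemma}\label{lem:cyclic}
The vectors $c_i^k$ generate $V$ under the $\sigma_j$.
\end{lemma}

\begin{proof}
The submodule of $M_k$ generated by $c_i^k$ is graded and invariant under the $r_w$. For $k=0$ this proves the claim. Let $k\in\{1,2\}$. The stabilizer of $\gamma\in\bar Q$ has finite index in $W$. By lem. \ref{lem:density}, the submodule therefore contains $U_k\otimes\Gamma(\gamma)$ as soon as it meets this space nontrivially. No $\sigma_j$ vanishes on $U_k\otimes\Gamma(\gamma)$, so every degree is reached.
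\end{proof}

Let $R$ be an associative algebra over $\R$ or $\CC$. We let $\End(V)\otimes R$ act on $V\otimes R$ and call the elements of $\End(V)\otimes1$ \emph{constant}. For fixed $i$, the three vectors $c_i^k$ are orthonormal. Given $g\in GL_3(R)$, let $g_i\in\End(V)\otimes R$ act by the matrix $g$ on their span and as the identity on its orthogonal complement.

\begin{proposition}\label{prop:bending}
The assignment $X_i\mapsto g_i\sigma_ig_i^{-1}$ extends to a homomorphism of Lie algebras $\mf{k}\to\End(V)\otimes R$.
\end{proposition}

\begin{proof}
By (\ref{eq:Berman}) it suffices to find, for $i\neq j$, a single operator that conjugates $\sigma_i$ to $g_i\sigma_ig_i^{-1}$ and $\sigma_j$ to $g_j\sigma_jg_j^{-1}$. Note that $g_i$ and $g_j$ commute, since they act in different degrees.

If $a_{ij}=0$, then $\sigma_jc_i^k=0$ for all $k$. As $\sigma_j$ is skew, it commutes with $g_i$. Likewise $\sigma_i$ commutes with $g_j$, and $g_ig_j$ is the required operator.

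If $a_{ij}=-1$, set $c_{ij}^k\coloneqq u_k(\alpha_i+\alpha_j)\otimes\Gamma_i\Gamma_j$ and define $g_{ij}$ from these three vectors in the same way as $g_i$. By (\ref{eq:sigma}),
\begin{equation}\label{eq:adjoint}
\sigma_ic_j^k=c_{ij}^k,\qquad\sigma_ic_{ij}^k=-c_j^k,\qquad\sigma_jc_i^k=-c_{ij}^k,\qquad\sigma_jc_{ij}^k=c_i^k.
\end{equation}
These formulas do not depend on $k$. Together with skewness they show that $\sigma_i$ commutes with $g_jg_{ij}$ and that $\sigma_j$ commutes with $g_ig_{ij}$. Thus $g_ig_jg_{ij}$ is the required operator.
\end{proof}

We now specialize $g$. Let $a_0,a_1,a_2\in R$ satisfy $a_0+a_1+a_2=1$ and set
\[
c_i\coloneqq c_i^0+c_i^1+c_i^2,\qquad\varphi_i\coloneqq\sum_{k=0}^2a_k(c_i^k)^\ast.
\]
Choose $g$ such that $g_ic_i^1=c_i$ and $g_ic_i^k=c_i^k-c_ia_k$ for $k=0,2$. This is a product of elementary matrices, and $\varphi_ig_i=(c_i^1)^\ast$. We denote the resulting homomorphism by $\rho$ and set $\rho_i\coloneqq\rho(X_i)$.

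Let $H\coloneqq U_1\otimes\Gamma(0)$ and $h_i\coloneqq\alpha_i\otimes\Gamma(0)$. Let $P$ be the orthogonal projection onto $H$ and set $\sigma_i'\coloneqq(1-P)\sigma_i(1-P)$. The operator $\sigma_i'$ is skew and annihilates the $c_i^k$, so it commutes with $g_i$. One obtains from (\ref{eq:sigma}) that
\begin{equation}\label{eq:rho}
\sigma_i=\sigma_i'+2\big(h_i(c_i^1)^\ast-c_i^1h_i^\ast\big),\qquad\rho_i=\sigma_i'+2\big(h_i\varphi_i-c_ih_i^\ast\big).
\end{equation}
Finally, $\tilde r_i\coloneqq\exp(\frac\pi2\rho_i)=g_ir_ig_i^{-1}$ is a polynomial in $\rho_i$. Define $\tilde r_w$ by the same reduced expression as $r_w$.

\begin{lemma}\label{lem:unbent}
The operator $\tilde r_w$ maps $V_\gamma\otimes R$ onto $V_{w\gamma}\otimes R$. It agrees there with $r_w$, unless $\gamma$ is the class of an inversion of $w$.
\end{lemma}

\begin{proof}
The operators $\tilde r_i$ and $r_i$ differ only in degree $\bar\alpha_i$, which both preserve. The claim follows because the inversions of a reduced product $s_{i_m}\cdots s_{i_1}$ are the roots $s_{i_1}\cdots s_{i_{p-1}}\alpha_{i_p}$.
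\end{proof}

\section{Irreducibility}\label{sec:irred}

In this section and the next we extend scalars to $\CC$ without changing the notation.

\begin{proposition}\label{prop:assoc}
Suppose that $a_0,a_1,a_2$ are units of $R$ and generate $R$ as an algebra. Then the $\rho_i$ generate $\End(V)\otimes R$ as an associative algebra.
\end{proposition}

\begin{proof}
Denote the algebra generated by the $\rho_i$ by $\mathcal{B}$. We first show that it contains $\End(H)\otimes R$. Let $\mf{r}\subset\bar Q$ be the radical of the form modulo $2$. It is fixed pointwise by $W$ and contains no class of a real root, and $\Gamma(\gamma)$ is central for $\gamma\in\mf{r}$. For $\Omega\subset\bar Q$ let $1_\Omega\in\End(\mathcal{G})$ be the projection onto the degrees in $\Omega$.

\emph{Step 1.} Since $\tilde r_i^2=r_i^2$, eq. (\ref{eq:r}) shows that $\mathcal{B}$ contains the projection onto the degrees in $\mf{r}$. In these degrees $\tilde r_i$ acts as $s_i\otimes1$. The $W$-modules $U_1$ and $U_2$ are irreducible of different dimensions. Therefore $\mathcal{B}$ contains $\End(U_k)\otimes1_{\mf{r}}$ for $k=1,2$, and in particular the projections $P_k\coloneqq Id_{U_k}\otimes1_{\mf{r}}$.

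\emph{Step 2.} We claim that $T_2\coloneqq Id_{U_2}\otimes1_{\bar\alpha_0+\mf{r}}$ lies in $\mathcal{B}$. By (\ref{eq:rho}), $(1-P_1)\rho_i(1-P_1)=(1-P_1)\sigma_i(1-P_1)$. Hence the constant elements of $\mathcal{B}$ that lie in the block $\End(M_2)$ are stable under left and right multiplication by the $\sigma_i$, and thus by the $r_w$. If $w$ fixes $\bar\alpha_0$, then $r_w$ acts as $\pm w\otimes1$ in the degrees $\bar\alpha_0+\mf{r}$, with a common sign. By lem. \ref{lem:density} (a) and Burnside's theorem,
\[
\{b\in\End(U_2)\,\vert\,b\otimes1_{\bar\alpha_0+\mf{r}}\in\mathcal{B}\}
\]
is a two-sided ideal of $\End(U_2)$. It is nonzero, as $\sigma_0P_2\sigma_0=-(s_0-1)^2\otimes1_{\bar\alpha_0+\mf{r}}$. This proves the claim.

\emph{Step 3.} Let $w=s_\theta$, or let $w\in W_L$ fix $\alpha_0$. Then $\tilde r_w$ preserves each degree in $\bar\alpha_0+\mf{r}$ as well as the sum of the remaining degrees. By lemmas \ref{lem:inversions} and \ref{lem:unbent} it acts as $\pm w\otimes1$ in degree $\bar\alpha_0$. According to lem. \ref{lem:density} (b), the algebra generated by these $\tilde r_w$ contains an element $T$ that acts on $(U_0\oplus U_1)\otimes\Gamma_0$ as the orthogonal projection onto $\mf{a}_L\otimes\Gamma_0$. With $T_1\coloneqq T(1-T_2)\in\mathcal{B}$ one has
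\begin{equation}\label{eq:T}
T_kc_0=c_0^k,\qquad\varphi_0T_k=a_k(c_0^k)^\ast\qquad\text{for }k=1,2.
\end{equation}

\emph{Step 4.} The operators $Y_k\coloneqq P_1\rho_0T_k\rho_0P_1$ preserve each degree, so they commute with $P$. By (\ref{eq:rho}) and (\ref{eq:T}), $Y_kP=-4a_kh_0h_0^\ast$. For $0\neq\gamma\in\mf{r}$, the operator $\rho_0$ maps $U_1\otimes\Gamma(\gamma)$ into $M_1$, which is annihilated by $T_2$. Thus $Y_2=Y_2P$.

Let $\mathcal{B}_1\subset\mathcal{B}$ be generated by $Y_1$, $Y_2$ and $\End(U_1)\otimes1_{\mf{r}}$. It commutes with $P$, and $\mathcal{B}_1P=\End(H)\otimes R$ because $a_1$ and $a_2$ generate $R$. As $a_2$ is a unit, we conclude that
\[
\mathcal{B}\supset\mathcal{B}_1Y_2\mathcal{B}_1=\End(H)\otimes Ra_2R=\End(H)\otimes R.
\]

\emph{Step 5.} Now $P$ and $\sigma_i'=(1-P)\rho_i(1-P)$ lie in $\mathcal{B}$. Consider
\[
V'\coloneqq\{v\in V\,\vert\,vh_0^\ast\in\mathcal{B}\text{ and }h_0v^\ast\in\mathcal{B}\}.
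\]
This space contains $H$ and is invariant under every constant skew element of $\mathcal{B}$. Since $\langle h_0,h_0\rangle=1$, step 4 shows $v'v^\ast\otimes R\subset\mathcal{B}$ for all $v,v'\in V'$. It remains to prove $V'=V$.

One has $\rho_0P=-2c_0h_0^\ast$ and $P\rho_0=2h_0\varphi_0$. By (\ref{eq:T}) and invertibility of the $a_k$, all three vectors $c_0^k$ lie in $V'$. For adjacent $i,j$, eq. (\ref{eq:adjoint}) gives $\sigma_i'\sigma_j'c_i^k=c_j^k$, so $V'$ contains every $c_i^k$. The first formula in (\ref{eq:rho}) now shows $\sigma_i\in\mathcal{B}$, and lem. \ref{lem:cyclic} yields $V'=V$.
\end{proof}

For scalar parameters $a_k$, the representation $\rho$ is self-dual. In order to obtain a special linear image, we need to treat $\rho$ and its dual simultaneously.

\begin{corollary}\label{cor:dual}
Suppose that the $a_k$ are units and that the pairs $(a_k,a_k)$ generate $R\times R^{op}$. Set $\mathcal{C}\coloneqq\End(V)\otimes R$. Then the pairs $(\rho_i,-\rho_i)$ generate $\mathcal{C}\times\mathcal{C}^{op}$.
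\end{corollary}

\begin{proof}
The adjoint on $\End(V)$ identifies $\mathcal{C}^{op}$ with $\End(V)\otimes R^{op}$, and it identifies $-\rho_i$ with
\[
\rho_i'\coloneqq\sigma_i'+2\Big(h_ic_i^\ast-\sum_ka_kc_i^kh_i^\ast\Big).
\]
Let $D$ act as $1$ on $H$ and as $a_k$ on $M_k\cap H^\perp$. It commutes with the $\sigma_i'$, so $D^{-1}\rho_i'D$ is the operator $\rho_i$ of (\ref{eq:rho}) formed over $R^{op}$. The claim is therefore prop. \ref{prop:assoc} for the algebra $R\times R^{op}$.
\end{proof}

\begin{lemma}\label{lem:parameters}
Let $F\coloneqq\CC\langle x_1,\dots,x_d\rangle$, $m\coloneqq d+2$ and $R\coloneqq M_m(F)$. Let $z_1,\dots,z_m\in\R$ be algebraically independent over $\Q$. There exist $a_0,a_1,a_2\in R$ with real coefficients and sum $1$ that satisfy the hypotheses of cor. \ref{cor:dual}, and such that $a_1=\mathrm{diag}(z_1,\dots,z_m)$.
\end{lemma}

\begin{proof}
Let $B=E_{12}+E_{23}+\dots+E_{m1}$ and $B'=1-a_1-B$. Both real matrices are invertible, the second by algebraic independence. Let $\epsilon$ be the first standard column vector. Choose linearly independent real row vectors $v_1,\dots,v_d$ that annihilate $B^{-1}\epsilon$ and $B'^{-1}\epsilon$. Set
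\[
\xi\coloneqq x_1v_1+\dots+x_dv_d,\qquad a_2\coloneqq B+\epsilon\xi,\qquad a_0\coloneqq B'-\epsilon\xi.
\]
Then $a_2$ and $a_0$ are units, because $B^{-1}\epsilon\xi$ and $B'^{-1}\epsilon\xi$ have square zero.

The $E_{pp}$ are polynomials in $a_1$. The second entry of $\xi$ is $\xi B^{-1}\epsilon=0$, so the products $E_{pp}a_2E_{qq}$ include $E_{12},\dots,E_{m1}$. They also provide the entries of $\xi$, whose span contains $x_1,\dots,x_d$. Thus the subalgebra generated by the $(a_k,a_k)$ projects onto both factors of $R\times R^{op}$. It contains $(E_{22},E_{22})(a_2,a_2)(E_{33},E_{33})=(E_{23},0)$, hence $R\times0$, and is therefore all of $R\times R^{op}$.
\end{proof}

\section{The image of $\mf{k}(A)$}\label{sec:image}

\subsection{A criterion for Lie generation}
Let $\mathcal{C}$ be an associative $\CC$-algebra, let $\mf{l}\subset\mathcal{C}$ be a Lie subalgebra, and let $y\in\mf{l}$ be algebraic over $\CC$. Denote by $e_\mu\in\CC[y]$ the idempotent that belongs to the generalized eigenvalue $\mu$, and set $\Sigma\coloneqq\{\mu\,\vert\,e_\mu\neq0\}$. The generalized eigenspaces of $\mathrm{ad}\,y$ give a decomposition
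\[
\mf{l}=\bigoplus_\lambda\mf{l}_\lambda,\qquad\mf{l}_\lambda=\mf{l}\cap\sum_\mu e_{\mu+\lambda}\,\mathcal{C}\,e_\mu.
\]

\begin{proposition}\label{prop:criterion}
Let $\mu_1,\mu_2,\mu_3\in\CC$, and let $\ell_1,\ell_2,\ell_3:\CC\to\Q$ be additive maps with $\ell_p(\mu_q)=2\delta_{pq}$. Assume the following.
\begin{enumerate}
\item[(i)] The pairs $(x,-x)$ with $x\in\mf{l}$ generate the algebra $\mathcal{C}\times\mathcal{C}^{op}$.
\item[(ii)] $\mf{l}_0=\sum_{\lambda\neq0}[\mf{l}_\lambda,\mf{l}_{-\lambda}]$.
\item[(iii)] For $\mu\in\Sigma$, at most one of the $\ell_p(\mu)$ is nonzero, and $|\ell_p(\mu)|<2$ unless $\mu=\pm\mu_p$.
\item[(iv)] Each of the six idempotents $e_{\pm\mu_p}$ generates $\mathcal{C}$ as a two-sided ideal.
\end{enumerate}
Then $\mf{l}\supset[\mathcal{C},\mathcal{C}]$.
\end{proposition}

\begin{proof}
Condition (iii) also holds for $\Sigma'\coloneqq\Sigma\cup-\Sigma$. We first observe:
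\begin{equation}\label{eq:avoid}
\text{for every }\lambda\neq0\text{ there exists }p\text{ such that }\mu_p+\lambda\notin\Sigma'\text{ and }\mu_p-\lambda\notin\Sigma'.
\end{equation}
Indeed, if one of $\mu_p\pm\lambda$ lies in $\Sigma'$, then $\ell_p(\lambda)\neq0$ and $\lambda$ is a difference of two elements of $\Sigma'$. By (iii), at most two of the $\ell_p$ are nonzero on such a difference.

\emph{Step 1: one has $e_{\mu_p}\mathcal{C}e_{\mu_q}\subset\mf{l}$ for $p\neq q$.} In this step we embed $\mf{l}$ into $\mathcal{B}\coloneqq\mathcal{C}\times\mathcal{C}^{op}$ as in (i). The idempotent of $y$ for the eigenvalue $\mu_p$ is then $f_p=(e_{\mu_p},e_{-\mu_p})$, and $\mathcal{B}f_p\mathcal{B}=\mathcal{B}$ by (iv). Set $f=f_1+f_2+f_3$ and $\ell=\ell_1+\ell_2+\ell_3$. Decompose $\mf{l}=\mf{l}^-\oplus\mf{l}^0\oplus\mf{l}^+$ according to the sign of $\ell(\lambda)$. The maximum of $\ell$ on $\Sigma'$ is attained exactly at the $\mu_p$. Hence $\mf{l}^+f=0=f\mf{l}^-$, while $\mf{l}^0$ commutes with $f$. By the Poincar\'e-Birkhoff-Witt theorem, the algebra $f\mathcal{B}f$ is generated by $\mf{l}^0f$, that is, by
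\[
\mf{d}\coloneqq\mf{l}_0f\qquad\text{and}\qquad\mf{m}_{pq}\coloneqq\mf{l}_{\mu_p-\mu_q}f\subset f_p\mathcal{B}f_q\quad(p\neq q).
\]
The space $\mf{d}$ commutes with the $f_p$ and normalizes each $\mf{m}_{pq}$. By (ii) and (\ref{eq:avoid}), it is spanned by elements that annihilate at least one $f_p$. For distinct $p,q,r$ one has $\mf{m}_{pq}\mf{m}_{qr}=[\mf{m}_{pq},\mf{m}_{qr}]\subset\mf{m}_{pr}$.

Call a product of elements of $\mf{m}_{p_0p_1},\mf{m}_{p_1p_2},\dots,\mf{m}_{p_{k-1}p_k}$ a \emph{path}, and call it \emph{full} if all three indices occur among the $p_j$. Let $\mathcal{I}$ be the span of the full paths. We claim that $\mathcal{I}\mf{d}\subset\mathcal{I}$. Let $D\in\mf{d}$ satisfy $Df_r=0$, and cut a full path as $xx'$ at an occurrence of $r$. Then $xx'D=x[x',D]$, and this is a sum of paths with the same indices as $xx'$, which proves the claim. Now $f\mathcal{B}f=f\mathcal{B}f_1\mathcal{B}f_2\mathcal{B}f_3\mathcal{B}f$ is spanned by full paths with elements of $\mf{d}$ inserted. Commuting these elements to the right shows $f\mathcal{B}f=\mathcal{I}$.

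Next, a full path with $p_0\neq p_k$ lies in $\mf{m}_{p_0p_k}$. To see this, note that the middle one of three distinct consecutive indices can be deleted, which settles the case $k=2$. For $k\geq3$ it suffices to find such a deletion that keeps the path full. Choose distinct consecutive indices $p,q,r$. If $q$ occurs elsewhere, delete it here. Otherwise the two ends of the path are $p$ and $r$, and the sequence contains $r,p,q,r$ or $p,q,r,p$. Delete the inner $p$ in the first case and the inner $r$ in the second.

We have shown $\mf{m}_{pq}=f_p\mathcal{B}f_q$. Given $b\in e_{\mu_p}\mathcal{C}e_{\mu_q}$, apply this to $(b,0)$. One obtains $x\in\mf{l}_{\mu_p-\mu_q}$ such that $xe_{\mu_q}=b$ and $e_{-\mu_q}x=0$ in $\mathcal{C}$. By (iii), $x$ lies in $e_{\mu_p}\mathcal{C}e_{\mu_q}+e_{-\mu_q}\mathcal{C}e_{-\mu_p}$, and so $x=b$.

\emph{Step 2.} We return to $\mathcal{C}$ and set $e=e_{\mu_1}+e_{\mu_2}+e_{\mu_3}$. Let $\mathcal{M}$ be the $\mathrm{ad}\,\mf{l}$-submodule generated by $e\mathcal{C}e$. For $x\in\mf{l}^-$ and $b\in\mathcal{C}e$ one has $[x,b]=xb$. Therefore $\mathcal{M}$ contains $\mathcal{U}(\mf{l}^-)e\mathcal{C}e=\mathcal{C}e$. If $\mathcal{M}$ contains a left ideal $\mathcal{L}$, then it contains $\mathcal{L}x$ for all $x\in\mf{l}$, because $bx=xb-[x,b]$. It follows that $\mathcal{M}=\mathcal{C}e\mathcal{C}=\mathcal{C}$.

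The $\mf{l}$-module $\mathcal{C}/\mf{l}$ is thus generated by the image of $e\mathcal{C}e$. By (iv), $e_{\mu_q}\mathcal{C}e_{\mu_q}$ is spanned by products $bb'$ with $b\in e_{\mu_q}\mathcal{C}e_{\mu_p}$ and $b'\in e_{\mu_p}\mathcal{C}e_{\mu_q}$. For $p\neq q$, step 1 gives $bb'\equiv b'b$ modulo $\mf{l}$. So for each $p$, the image of $e\mathcal{C}e$ equals that of $e_{\mu_p}\mathcal{C}e_{\mu_p}$. By (\ref{eq:avoid}) this image is annihilated by all $\mf{l}_\lambda$ with $\lambda\neq0$, and then by $\mf{l}$ because of (ii). Hence $[\mf{l},\mathcal{C}]\subset\mf{l}$. As $\mf{l}$ generates $\mathcal{C}$, the identity $[ab,c]=[a,bc]+[b,ca]$ yields $[\mathcal{C},\mathcal{C}]=[\mf{l},\mathcal{C}]$.
\end{proof}

\subsection{An Onsager subalgebra}
From now on $R$ and the $a_k$ are as in lem. \ref{lem:parameters}. Choose $j_0\in J\setminus\{0\}$ and $w\in\mathring W$ with $w\alpha_{j_0}=\theta$. Let $X_\theta=e_\theta-f_\theta$ be the image of $X_{j_0}$ under the product of the automorphisms $\exp(\frac\pi2\mathrm{ad}\,X_i)$ that corresponds to $w$. Then
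\begin{equation}\label{eq:Xtheta}
\rho_\theta\coloneqq\rho(X_\theta)=\tilde r_w\,\rho_{j_0}\,\tilde r_w^{-1}.
\end{equation}
As $(\alpha_0\vert\theta)=-2$ and $\alpha_0-\theta$ is not a root, $e_0,f_0,e_\theta,f_\theta$ satisfy the relations of type $A_1^{(1)}$. The subalgebra $\mf{o}$ generated by $X_0$ and $X_\theta$ is therefore a quotient of the Onsager algebra $\mf{k}(A_1^{(1)})$.

We recall the irreducible finite-dimensional representations of the latter (\cite{Davies,DR}, cp. \cite{NSS}). For $\tau=\zeta+\zeta^{-1}\neq\pm2$ and $k\geq1$, let $Y_k(\tau)$ be the $k$-th symmetric power of the evaluation representation
\[
X_0\mapsto\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad X_\theta\mapsto\begin{pmatrix}0&\zeta\\-\zeta^{-1}&0\end{pmatrix}.
\]
Every irreducible finite-dimensional module is of the form
\begin{equation}\label{eq:Onsager}
\chi\otimes Y_{k_1}(\tau^{(1)})\otimes\dots\otimes Y_{k_r}(\tau^{(r)}),\qquad r\geq0,
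\end{equation}
where $\chi$ is a character and the $\tau^{(j)}$ are distinct and determined by the module. We call them its \emph{evaluation points}. The eigenvalues of $X_0+tX_\theta$ on $Y_k(\tau)$ are $k\lambda_\tau,(k-2)\lambda_\tau,\dots,-k\lambda_\tau$, where $\lambda_\tau^2=-(1+\tau t+t^2)$.

The next lemma says that, up to extensions, the affine subdiagram sees only the parameter $a_1$.

\begin{lemma}\label{lem:affine}
The $\mf{o}$-module $V\otimes R$ has a finite filtration whose factors are direct sums of copies of finitely many irreducible finite-dimensional modules. Each of these is defined over the algebraic closure of one of the fields $\Q(z_p)$.
\end{lemma}

\begin{proof}
Let $i,j\in J$ and let $b$ be a monomial in the $\sigma'_q$ with $q\in J$. We claim that
\begin{equation}\label{eq:same}
\langle c_i^2,bc_j^2\rangle=\langle c_i^0,bc_j^0\rangle.
\end{equation}
On $M_0$ and $M_2$ one has $\sigma'_q=\sigma_q$. Let $\beta\in Q_J$ be a real root. The subspace $\delta\mf{a}_J\subset U_2$ is invariant under $W_J$ and orthogonal to $u_2(\beta)$. If $(\alpha_q\vert\beta)$ is even, then either it vanishes or $\beta\in\pm\alpha_q+\mathbb{Z}\delta$. In both cases $(s_q-1)u_2(\beta)\in\delta\mf{a}_J$. By (\ref{eq:sigma}) and induction on the length of $b$, there exist a real root $\beta\in Q_J$ and $\varepsilon\in\{0,\pm1\}$ such that
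\[
bc_j^k\equiv\varepsilon\,u_k(\beta)\otimes\Gamma(\bar\beta)\mod\delta\mf{a}_J\otimes\mathcal{G}\qquad\text{for both }k=0\text{ and }k=2.
\]
Both sides of (\ref{eq:same}) vanish unless $\bar\beta=\bar\alpha_i$. In that case $(\alpha_i\vert\beta)=\pm2$, by lem. \ref{lem:inversions} and since $Q_J$ is positive semidefinite. Then (\ref{eq:same}) follows from (\ref{eq:zonal}).

Let $V^J\subset V$ be spanned by $H$ and all vectors $bc_j$ as above. By (\ref{eq:same}) and $a_0+a_2=1-a_1$ one has $\varphi_i(bc_j)\in\Q+\Q a_1$. Eq. (\ref{eq:rho}) now shows that for $x\in E_{pp}R$, the space $V^J\otimes x$ is invariant under the $\rho_i$ with $i\in J$. They act on it by matrices over $\Q(z_p)$ that do not depend on $x$, and $V^J\otimes R$ is a direct sum of such spaces. On $(V/V^J)\otimes R$ they act by the rational matrices induced by the $\sigma_i'$. As $X_\theta$ is a rational Lie polynomial in the $X_i$ with $i\in J$, the lemma follows by taking composition series.
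\end{proof}

Let $\mathbb{K}$ be the algebraic closure of $\Q(z_1,\dots,z_m)$ in $\CC$. Fix $t\in\CC$ transcendental over $\mathbb{K}$ and set
\[
y\coloneqq\rho_0+t\rho_\theta,\qquad\tau_p\coloneqq2\sqrt{z_p},\qquad\mu_p\coloneqq2\lambda_{\tau_p}\qquad(p=1,2,3).
\]
By lem. \ref{lem:affine}, $y$ is algebraic over $\CC$.

\begin{lemma}\label{lem:eigenvalue}
The numbers $\pm\mu_p$ are eigenvalues of $y$.
\end{lemma}

\begin{proof}
None of $0,\bar\alpha_{j_0},\bar\delta,\bar\delta+\bar\alpha_{j_0}$ is the class of an inversion of $w$. For the last two this holds because they involve $\alpha_0$. For $\bar\alpha_{j_0}$ it follows from lem. \ref{lem:inversions} (a) and $w\alpha_{j_0}>0$, as $J\setminus\{0\}$ is of finite type. Write $r_wc_{j_0}^k=u_k(\theta)\otimes\Gamma_\theta\eqqcolon c_\theta^k$, where $\Gamma_\theta$ commutes with $\Gamma_0$ and has square $-1$. By (\ref{eq:Xtheta}) and lem. \ref{lem:unbent}, one has in the four degrees $0,\bar\alpha_0,\bar\theta,\bar\delta$ that
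\[
\rho_0=g_0\big((s_0-1)\otimes\Gamma_0\big)g_0^{-1},\qquad\rho_\theta=g_\theta\big((s_\theta-1)\otimes\Gamma_\theta\big)g_\theta^{-1},
\]
with $g_\theta$ defined from the $c_\theta^k$. Let $Z$ be spanned by the tensors in these degrees whose first factor is $\delta\in U_1$, $\delta^2\in U_2$ or $\delta\alpha_0\in U_2$. It is fixed pointwise by $g_0$ and $g_\theta$, and so it is invariant under $\rho_0$ and $\rho_\theta$.

We compute in $V\otimes RE_{pp}$ modulo $Z\otimes RE_{pp}$ and write $v$ for $v\otimes E_{pp}$. Set $h'\coloneqq\alpha_0\otimes\Gamma_0\Gamma_\theta$ and $c_\theta\coloneqq\sum_kc_\theta^k$. Using $\theta=\delta-\alpha_0$ one finds
\begin{align*}
yh_0&=-2c_0+2tc_\theta,&yc_0&=2h_0-2th',&yc_\theta&=2h'-2th_0,\\
yh'&=-2c_\theta^1+2tc_0^1,&yc_0^1&=2z_ph_0-2th',&yc_\theta^1&=2h'-2tz_ph_0.
\end{align*}
Consequently,
\[
y^2h_0=-4(1+t^2)h_0+8th',\qquad y^2h'=8tz_ph_0-4(1+t^2)h'.
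\]
Thus $y^2$ has an eigenvector $v$ in the span of $h_0$ and $h'$ with eigenvalue $-4(1+\tau_pt+t^2)=\mu_p^2$. The vectors $yv\pm\mu_pv$ are nonzero, because $v$ and $yv$ lie in different degrees. They are eigenvectors of $y$ on a subquotient of $V\otimes R$, with eigenvalues $\pm\mu_p$.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:main}]
Let $\mathcal{C}=\End(V)\otimes R=M_N(F)$ and $\mf{l}=\rho(\mf{k})$. We verify the hypotheses of prop. \ref{prop:criterion}. Condition (i) is cor. \ref{cor:dual}. The idempotents $e_{\pm\mu_p}$ are nonzero by lem. \ref{lem:eigenvalue}. Projective modules over a free algebra are free (\cite{Cohn}), so every nonzero idempotent generates $M_N(F)$ as an ideal. This is (iv).

Towards (iii), note that the polynomials $1+\tau t+t^2$ with $\tau\in\mathbb{K}\setminus\{\pm2\}$ are square-free and pairwise coprime. Hence $1$ and the $\lambda_\tau$ are linearly independent over $\mathbb{K}(t)$. Choose an additive map $\ell_p:\CC\to\Q$ that takes the value $1$ on $\lambda_{\tau_p}$ and vanishes on $\mathbb{K}(t)$ and on all other $\lambda_\tau$. Each $\mu\in\Sigma$ is an eigenvalue of $y$ on one of the irreducible modules of lem. \ref{lem:affine}, which we write as in (\ref{eq:Onsager}). Its evaluation points are algebraic over a single field $\Q(z_q)$, so at most one of $\tau_1,\tau_2,\tau_3$ is among them. Thus at most one $\ell_p(\mu)$ is nonzero. The eigenvalues of $\rho_0$ and $\rho_\theta$ lie in $\{0,\pm\mathrm{i},\pm2\mathrm{i}\}$. This forces $k_1+\dots+k_r\leq2$, and equality forces $\chi$ to be trivial. Therefore $|\ell_p(\mu)|\geq2$ is possible only if the module is $Y_2(\tau_p)$ and $\mu=\pm\mu_p$.

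Towards (ii), consider the ideal $\mf{i}=\sum_{\lambda\neq0}(\mf{l}_\lambda+[\mf{l}_\lambda,\mf{l}_{-\lambda}])$ of $\mf{l}$. By lem. \ref{lem:affine}, the associative algebra generated by $\rho(\mf{o})$ is finite-dimensional and semi-simple modulo a nilpotent ideal. Hence the adjoint $\mf{o}$-module $\mathcal{C}$ has a finite filtration whose factors are direct sums of modules $Y\otimes Y'^\ast$, with $Y$ and $Y'$ as in that lemma. In particular, $\mf{l}/\mf{i}$ has a finite filtration whose factors are sums of irreducible finite-dimensional modules defined over $\mathbb{K}$. On each of them $X_0+tX_\theta$ is nilpotent, and then so is $X_0$, as $t$ is transcendental over $\mathbb{K}$. Thus $\mathrm{ad}\,\rho_0$ is locally nilpotent on $\mf{l}/\mf{i}$. For $j$ adjacent to $0$, eq. (\ref{eq:Berman}) gives $\rho_j\in\mf{i}$, and therefore $\mf{i}=\mf{l}$.

Prop. \ref{prop:criterion} yields $\mf{l}\supset\mf{sl}_N(F)$, and equality holds because $\mf{k}$ is perfect. The $\rho_i$ have real coefficients, so the same equality holds over $\R$. Finally, $\rho_i$ is conjugate to $\sigma_i$ and satisfies the same polynomial identity.
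\end{proof}

\begin{remark}
Let $A$ be a symmetrizable GCM with $a_{ij}\equiv a_{ji}\bmod2$, and let $A'$ be the simply-laced GCM whose edges are the pairs with $a_{ij}$ odd. Berman's relations for $A$ follow from those for $A'$, so $\mf{k}(A)$ maps onto $\mf{k}(A')$. Thm. \ref{thm:main} therefore carries over to $A$ whenever $A'$ has a component of indefinite type. We do not treat the remaining non-simply-laced types.
\end{remark}

\section{Quotients and representations of $\mf{k}(A)$}\label{sec:consequences}

\begin{corollary}\label{cor:SQ}
For an indecomposable, simply-laced GCM $A$ the following are equivalent.
\begin{enumerate}
\item[(a)] $A$ is of indefinite type.
\item[(b)] For every finitely generated real associative algebra $R$, there exists $N\geq3$ such that $\mf{k}(A)$ maps onto $\mf{sl}_N(R)$.
\item[(c)] Every real Lie algebra of at most countable dimension embeds into a simple quotient of $\mf{k}(A)$.
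\end{enumerate}
\end{corollary}

\begin{proof}
Thm. \ref{thm:main} shows that (a) implies (b). If $A$ is of finite or affine type, then $\mf{k}(A)$ embeds into the loop algebra of a finite-dimensional Lie algebra. It then satisfies a polynomial identity, and none of its quotients contains a free Lie algebra of countable rank. Thus (c) implies (a).

Assume (b) and let $\mf{b}$ be a Lie algebra of at most countable dimension. We use a standard embedding trick. The algebra $\mf{b}$ acts faithfully on $Y=\mathcal{U}(\mf{b})\otimes\R[x]$, and $b=[b\,\partial_x,x]$ for $b\in\mf{b}$. Fix a basis of $Y$ indexed by $\mathbb{N}_0$, with matrix units $E_{jk}$. Let $b_0,b_1,\dots\in\End(Y)$ enumerate a basis of $\mf{b}$, the operators $x$ and $\partial_x$, and all $E_{jk}$. On $Y\otimes Y\otimes Y$ consider
\[
\sum_jb_j\otimes E_{jj}\otimes1,\qquad1\otimes\sum_jE_{j+1,j}\otimes1,\qquad1\otimes\sum_jE_{j,j+1}\otimes1.
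\]
Since $E_{00}\otimes E_{00}\otimes1$ has infinite rank, there are operators $u,v$ with $u(E_{00}\otimes E_{00}\otimes1)v=1$. The algebra $R$ generated by these five operators contains every $b_j\otimes E_{00}\otimes1$. Hence $b\mapsto b\otimes E_{00}\otimes1$ embeds $\mf{b}$ into $[R,R]$, and every nonzero element of the image generates $R$ as an ideal.

Let $\bar R$ be the quotient of $R$ by a maximal ideal. Then $\mf{b}$ embeds into $[\bar R,\bar R]$, and thus into the upper left corner of $\mf{sl}_N(\bar R)$, where it meets the center trivially. By Herstein's theorem \cite[ch. 1]{Herstein}, $[\mathcal{C},\mathcal{C}]$ is simple modulo its center for every non-commutative simple ring $\mathcal{C}$ of characteristic $0$. For $\mathcal{C}=M_N(\bar R)$ this proves (c).
\end{proof}

A finite-dimensional representation of $\mf{k}(A)$ lifts to $K(A)$ if the eigenvalues of the Berman generators lie in $\mathrm{i}\mathbb{Z}$. If they lie in $\mathrm{i}(\frac12+\mathbb{Z})$, it lifts to the spin cover $Spin(A)$ but not to $K(A)$ (cp. \cite[sec. 5]{LK}).

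\begin{corollary}\label{cor:reps}
Let $A$ be as in thm. \ref{thm:main}, $N=4N_0$ and $F=\CC\langle x_1,x_2\rangle$. Let $\mathcal{S}_{\frac12}$ be an irreducible complex $\mathcal{G}$-module, on which $X_i$ acts as $\frac12\Gamma_i$.
\begin{enumerate}
\item[(a)] The functor $Y\mapsto Y^N$ from $F$-modules to complex $\mf{k}(A)$-modules is fully faithful and preserves lattices of submodules.
\item[(b)] If $Y$ is irreducible of dimension $k$, then the complexification of $\mf{k}(A)$ maps onto $\mf{sl}(Y^N)$. The module $Y^N\otimes\mathcal{S}_{\frac12}$ is irreducible and determines $Y$.
\end{enumerate}
In particular, for every $k\geq1$ there is a family with $k^2+1$ parameters of pairwise non-isomorphic irreducible representations of dimension $Nk$ that lift to $K(A)$. Tensoring with $\mathcal{S}_{\frac12}$ gives such a family that lifts only to $Spin(A)$.
\end{corollary}

\begin{proof}
Part (a) holds because $\mf{sl}_N(F)$ generates $M_N(F)$. In (b), $F$ maps onto $\End(Y)$, which gives the first claim. Let $\mathcal{I}_{\frac12}$ be the kernel of $\mathcal{S}_{\frac12}$ in the complexification of $\mf{k}(A)$. Its codimension is at most $2^n<N$, so it maps onto the simple Lie algebra $\mf{sl}(Y^N)$. Every submodule of $Y^N\otimes\mathcal{S}_{\frac12}$ is therefore of the form $Y^N\otimes S$ with $S$ a submodule of $\mathcal{S}_{\frac12}$. This proves irreducibility.

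If $Y^N\otimes\mathcal{S}_{\frac12}\cong Y'^N\otimes\mathcal{S}_{\frac12}$, then $\mathrm{Hom}_{\mathcal{I}_{1/2}}(Y^N,Y'^N)$ is a one-dimensional $\mf{k}(A)$-module. It is trivial as $\mf{k}(A)$ is perfect, and (a) gives $Y\cong Y'$. Finally, the conjugacy classes of irreducible pairs of $k\times k$-matrices form a variety of dimension $k^2+1$.
\end{proof}

We close by showing that the eigenvalues $\pm2\mathrm{i}$ in thm. \ref{thm:main} cannot be avoided for the series $E_n$. Let $TL(A)$ be the generalized Temperley-Lieb algebra, i.e., the quotient of $\CC W$ by the antisymmetrizers of the subgroups $\langle s_i,s_j\rangle$ with $i,j$ adjacent. By \cite{Fan,Graham}, $TL(E_n)$ is finite-dimensional for every $n$.

\begin{proposition}\label{prop:sharp}
The Lie algebra $\mf{k}(E_n)$ has only finitely many irreducible finite-dimensional complex modules on which all eigenvalues of the Berman generators have absolute value less than $2$.
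\end{proposition}

\begin{proof}
Let $Y$ be such a module. Two adjacent Berman generators generate $\mf{so}(3)$. Hence $\exp(2\pi X_i)$ does not depend on $i$, and it equals $\pm1$ on $Y$.

If it equals $-1$, set $\hat s_i\coloneqq X_i^2+\frac54$ and $\hat\Gamma_i\coloneqq\frac43X_i^3+\frac73X_i$. On a module as in prop. \ref{prop:LK} these operators are $s_i\otimes1$ and $1\otimes\Gamma_i$ (cp. \cite[sec. 4]{LK}). Under each of the above subalgebras $\mf{so}(3)$, the module $Y$ is a sum of irreducibles of dimensions $2$ and $4$, and both occur in prop. \ref{prop:LK} for type $A_2$. It follows that the $\hat s_i$ and the $\hat\Gamma_i$ define commuting actions of $TL(E_n)$ and $\mathcal{G}$ on $Y$, with $X_i=(\hat s_i-\frac12)\hat\Gamma_i$. As $TL(E_n)\otimes\mathcal{G}$ is finite-dimensional, there are finitely many such $Y$.

If it equals $1$, then an irreducible quotient $Y'$ of $Y\otimes\mathcal{S}_{\frac12}$ is one of the modules just considered. Since $Y$ embeds into $Y'\otimes\mathcal{S}_{\frac12}^\ast$, there are again finitely many possibilities.
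\end{proof}

\end{document}
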